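\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[parfill]{parskip}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\bv}{\mathsf e}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\artanh}{artanh}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\title[Spurious memories in the Hopfield model]{The critical temperature for spurious memories in the Hopfield model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Besides the stored patterns, the free energy of the Hopfield model can have local minima which mix several patterns. In 1985 Amit, Gutfreund and Sompolinsky concluded, partly on numerical grounds, that all of them disappear above the temperature $T_3\approx0.46$ at which the symmetric mixture of three patterns loses stability. We prove this for any number $M$ of patterns. It follows that for $T_3<T<1$ the free energy of a network of $N$ neurons has exactly $2M$ local minima if $M^3\log N=o(N)$, and that at small linear load no local minimum has a sizeable overlap with two patterns. At zero temperature we find instead at least $M^{(1/2-o(1))M}$ local minima, and we disprove a classification conjectured by Gayrard.
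\end{abstract}

\maketitle

\section{Introduction}

The Hopfield model \cite{hop} stores $M$ patterns $\xi^{(1)},\ldots,\xi^{(M)}\in\{-1,1\}^N$ in the energy function
\begin{equation}\label{eq:H}
\sigma\longmapsto-\frac1{2N}\sum_{\mu\in[M]}(\xi^{(\mu)},\sigma)^2\,,\qquad\sigma\in\{-1,1\}^N\,.
\end{equation}
A pattern is recalled by letting the network relax into the valley around it. The same energy has many other valleys, which correspond to mixtures of patterns and act as false memories. How to get rid of them has been a concern since the first papers on the subject \cite{unlearn}.

The classical remedy is thermal noise. Amit, Gutfreund and Sompolinsky \cite{AGS} found that, at low load, the patterns are stable at all temperatures $T<1$, whereas mixtures are stable only for $T$ below about $0.46$. In between, the network remembers what it was taught and nothing else. This is now textbook material, see \cite[Chapter 2]{HKP} or \cite[Section 5.4]{sherr}.

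The value $0.46$ comes from an explicit computation for the \emph{symmetric} mixtures, in which all the patterns involved have the same weight. The mean field equations also have asymmetric solutions. These were explored numerically in \cite{AGS} and have never been classified, and to our knowledge it has remained unproved that none of them is stable at a higher temperature. Here we prove it, by an argument which requires no classification.

\subsection{Setting}

The entries of the patterns are i.i.d.\ uniform signs, and we put $\xi_i:=(\xi_i^{(\mu)})_{\mu\in[M]}$. Draw $\sigma$ from the Gibbs measure of \eqref{eq:H} at temperature $T$, and add to the vector of overlaps $N^{-1}\sum_i\sigma_i\xi_i$ an independent centred Gaussian vector of covariance $(T/N)I$. The result has density proportional to $\exp(-Nf_{N,T}/T)$, where
\[
f_{N,T}(m):=\frac{|m|^2}2-\frac TN\sum_{i\in[N]}\log\cosh\frac{(m,\xi_i)}T\,,\qquad m\in\R^M\,.
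\]
This is the free energy landscape of the network. For fixed $M$ it converges almost surely, as $N\to\infty$, to
\[
f_T(m):=\frac{|m|^2}2-T\,E\log\cosh\frac{(m,\zeta)}T\,,
\]
with $\zeta$ uniform on $\{-1,1\}^M$. At zero temperature we set $f_0(m):=|m|^2/2-E|(m,\zeta)|$.

For $T\geq1$ the only critical point of $f_T$ is the origin. For $T\in(0,1)$ let $m_T$ be the positive root of $m=\tanh(m/T)$. The $2M$ points $\pm m_T\bv_\mu$, where $\bv_1,\dots,\bv_M$ is the canonical basis, are the \emph{pure states}. A \emph{mixture} is a point with at least two non-zero coordinates.

Let $a_*$ be the unique positive solution of $\sinh4a=4a(2\cosh2a-1)$, see Lemma \ref{lem:calc}. The critical temperature is
\[
T_3:=\frac1{\cosh^2a_*}\approx0.4598\,.
\]

\subsection{Main results}

Our main theorem confirms the prediction of \cite{AGS}.

\begin{theorem}\label{TH1}
Let $M\geq1$ and $T\in[T_3,1)$. The local minima of $f_T$ are exactly the $2M$ pure states. If $T>T_3$, the Hessian of $f_T$ has a negative eigenvalue at every other critical point. The threshold is sharp: for $M\geq3$ and $T\in(0,T_3)$ some mixture is a strict local minimum.
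\end{theorem}

Only the last assertion, which is the computation of \cite{AGS}, was known. The threshold does not depend on $M$, and this allows us to treat finite networks with a growing number of patterns. We write w.h.p.\ for ``with probability tending to one as $N\to\infty$''.

\begin{theorem}\label{TH2}
Let $T\in(T_3,1)$. For every sufficiently small $\e>0$ there is $\alpha>0$ such that the following holds w.h.p.\ if $M\leq\alpha N$. Each ball of radius $\e$ centred at a pure state contains exactly one local minimum of $f_{N,T}$, and every other local minimum $m$ satisfies $\max_\mu|m_\mu|\leq\e$.

If $M^3\log N=o(N)$, then w.h.p.\ $f_{N,T}$ has exactly $2M$ local minima.
\end{theorem}

At linear load one does expect local minima whose overlaps are all small, namely the spin glass states of \cite{AGS2}. We do not claim that the exponent $3$ is optimal.

The last result concerns lower temperatures.

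\begin{theorem}\label{TH3}
For every $T>0$ there is $n(T)<\infty$ such that, for any $M$, each local minimum of $f_T$ has at most $n(T)$ non-zero coordinates. In contrast, as $M\to\infty$ the function $f_0$ has at least
\[
\exp\left(\left(\tfrac12-o(1)\right)M\log M\right)
\]
local minima whose coordinates are all non-zero.
\end{theorem}

A local minimum of $f_0$ cannot lie on a hyperplane $(m,\zeta)=0$, across which $f_0$ has a concave kink. Hence the local minima of $f_0$ are the solutions of
\begin{equation}\label{eq:zeroT}
m=E[\zeta\sign(m,\zeta)]\,,\qquad(m,\zeta)\neq0\quad\text{for all }\zeta\in\{-1,1\}^M\,.
\end{equation}
By the law of large numbers, for fixed $M$ and large $N$ each of them yields a different local minimum $\sigma_i=\sign(m,\xi_i)$ of \eqref{eq:H}.

\subsection{Related literature}

The rigorous theory deals mostly with the global minima of $f_{N,T}$ and with the vicinity of the patterns \cite{BGP,BG,tala}. In particular, the minima near the pure states in Theorem \ref{TH2} are well understood from \cite{BG}; what is new is the statement on all the other minima. The equilibrium free energy at arbitrary load was recently identified in \cite{ali}.

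Symmetric mixtures were studied rigorously by Koch and Piasko \cite{KP}. At zero temperature, spurious memories were constructed in \cite{newman,KoPa,BR}, with lower bounds on their number which are exponential in $M$. The bound in Theorem \ref{TH3} is superexponential. We do not know whether it is sharp.

The closest recent work is by Gayrard \cite{gayrard}, who constructs a family of symmetric and asymmetric solutions of \eqref{eq:zeroT}. She conjectures \cite[Conjecture 1.4]{gayrard} that it contains every solution with an odd number of non-zero coordinates. A counterexample is
\[
m=\tfrac1{32}(15,15,7,7,7,7,7)\,.
\]
Indeed, if $\zeta_1\neq\zeta_2$ then $\sign(m,\zeta)$ is the majority of the last five signs. If $\zeta_1=\zeta_2$ it equals $\zeta_1$, unless the last five signs all equal $-\zeta_1$. So the r.h.s.\ of \eqref{eq:zeroT} has two coordinates equal to $\frac12\cdot\frac{15}{16}$ and five equal to $\frac12\cdot\frac38+\frac12\cdot\frac1{16}=\frac7{32}$. In the family of \cite{gayrard}, on the other hand, the largest coefficient of a mixture of seven patterns is $\frac12$, $\frac38$ or $\frac5{16}$ in modulus.

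The proof of Theorem \ref{TH1} compares two bounds on the trace of the Hessian. The lower bound uses the improvement of the Poincar\'e inequality on the cube under a parity constraint, an idea which goes back to Lata\l a and Oleszkiewicz \cite{LO}. The upper bound is a variant of Erd\H os's solution of the Littlewood--Offord problem \cite{erdos}, based on the chain decomposition of \cite{chains}. To pass to finite $N$ we use uniform convergence of gradients and Hessians, in the spirit of \cite{MBM}.

\subsection{Notations}

We write $(\cdot,\cdot)$ and $|\cdot|$ for the Euclidean inner product and norm, and $x_+:=\max(x,0)$. The positive constants $c,C$ may depend on $T$, but never on $M$ or $N$. We work in the variable $b=m/T$, with
\[
\Phi(b):=\frac{f_T(Tb)}T=\frac{T|b|^2}2-E\log\cosh X\,,\qquad X:=(b,\zeta)\,,\qquad X_\mu:=X-b_\mu\zeta_\mu\,.
\]
The function $\Phi_N$ is obtained from $f_{N,T}$ in the same way. Setting $s(x):=1/\cosh^2x$, we have
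\[
\nabla\Phi(b)=Tb-E[\zeta\tanh X]\,,\qquad H_{\mu\nu}:=\partial_\mu\partial_\nu\Phi(b)=T1_{\{\mu=\nu\}}-E[\zeta_\mu\zeta_\nu s(X)]\,.
\]
All the diagonal entries of $H$ are equal to
\[
d:=T-E[s(X)]\,.
\]
We call $b$ \emph{stable} if $\nabla\Phi(b)=0$ and $H$ is positive semidefinite, so that local minima are stable. The number of non-zero coordinates of $b$ is denoted by $n$. Since $\Phi$ is invariant under permutations and changes of sign of the coordinates, in studying it we always assume $b_1\geq\dots\geq b_n>0$.

\section{Two-pattern reduction}\label{sect:two}

In this section we see what can be learnt from the two largest coordinates of $b$. This settles the cases $T\geq2/3$ and $n\leq3$. For $x>0$ let
\[
\delta_x(y):=\frac{\tanh(y+x)-\tanh(y-x)}2=\frac{\sinh2x}{\cosh2y+\cosh2x}\,,\qquad\kappa(x):=2x\coth2x-1\,.
\]
The expansion $z\coth z-1=\sum_{k\geq1}2z^2/(z^2+\pi^2k^2)$ gives
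\begin{equation}\label{eq:kappa}
\tfrac43x^2-\tfrac{16}{45}x^4\leq\kappa(x)<\tfrac43x^2\,.
\end{equation}

\begin{lemma}\label{lem:id}
For all $x>0$ and $y\in\R$
\begin{equation}\label{eq:id}
\tfrac12\big(s(y+x)+s(y-x)\big)=2\delta_x(y)\coth2x-2\delta_x(y)^2\,.
\end{equation}
If $b$ is a critical point of $\Phi$, then for every $\mu\leq n$
\begin{equation}\label{eq:moments}
E[\delta_{b_\mu}(X_\mu)]=Tb_\mu\,,\qquad d=2E[\delta_{b_\mu}(X_\mu)^2]-T\kappa(b_\mu)\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $t_\pm:=\tanh(y\pm x)$. The l.h.s.\ of \eqref{eq:id} equals $1-t_+t_--\frac12(t_+-t_-)^2$, and $1-t_+t_-=(t_+-t_-)\coth2x$ by the addition formula. The first identity in \eqref{eq:moments} is $\partial_\mu\Phi(b)=0$. For the second, take the expectation of \eqref{eq:id} with $x=b_\mu$ and $y=X_\mu$.
\end{proof}

Let $b$ be a stable mixture and put
\[
u:=b_1-b_2\,,\qquad v:=b_1+b_2\,,\qquad S:=\sum_{\mu\geq3}b_\mu\zeta_\mu\,.
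\]
We define $g(x):=E\tanh(x+S)$ and $\Omega(x):=g(x)/x$, with $\Omega(0):=E[s(S)]$. Note that $g(x)=E[\delta_x(S)]$, because $S$ is symmetric. The difference and the sum of the equations $\partial_1\Phi=\partial_2\Phi=0$ read $g(u)=Tu$ and $g(v)=Tv$. If $u=0$, testing $H$ on $\bv_1-\bv_2$ gives $E[s(S)]\leq T$. So in all cases
\begin{equation}\label{eq:pair}
\Omega(u)\leq T=\Omega(v)\,,\qquad0\leq u<v\,.
\end{equation}

\begin{proposition}\label{prop:high}
If $b$ is a stable mixture, then $n\geq3$ and $T<2/3$.
\end{proposition}

\begin{proof}
If $n=2$, then $\Omega(x)=\tanh(x)/x$ is strictly decreasing, against \eqref{eq:pair}. In general \eqref{eq:id}, the Jensen inequality and \eqref{eq:kappa} give for $x>0$
\[
x\Omega'(x)=g'(x)-\Omega(x)=\kappa(x)\Omega(x)-2E[\delta_x(S)^2]<2x^2\Omega(x)\big(\tfrac23-\Omega(x)\big)\,.
\]
Thus $\Omega'<0$ wherever $\Omega\geq2/3$. If $T\geq2/3$, then $\Omega$ keeps increasing as $x$ moves from $v$ down to $0$. This contradicts \eqref{eq:pair}.
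\end{proof}

\begin{proposition}\label{prop:three}
A stable point with $n=3$ can exist only if $T\leq T_3$, and for $T=T_3$ it is not a local minimum. If $T\in(0,T_3)$ and $M\geq3$, there is a strict local minimum with $n=3$.
\end{proposition}

\begin{proof}
The function
\begin{equation}\label{eq:theta}
\theta(a):=\frac{\tanh a+\tanh3a}{4a}
\end{equation}
decreases strictly from $1$ to $0$ on $(0,\infty)$. By Lemma \ref{lem:calc}, $\theta(a)-s(a)$ has the sign of $a-a_*$. In particular $\theta(a_*)=T_3$.

Let $b$ be stable with $n=3$, and put $a:=b_3$. Then $g(x)=\delta_x(a)$, so $\Omega(x)-T$ has the sign of
\[
G(x):=\frac{\sinh2x}x-T\cosh2x-T\cosh2a=G(0)+\sum_{k\geq1}\Big(\frac2{2k+1}-T\Big)\frac{(2x)^{2k}}{(2k)!}\,.
\]
Suppose $G(0)>0$. Then the coefficients of $G$ are non-negative up to some index $k_0\geq0$ and negative afterwards, so $G(x)/x^{2k_0}$ is strictly decreasing. As $G(v)=0$, we get $G>0$ on $[0,v)$, against \eqref{eq:pair}. Therefore $s(a)=\Omega(0)\leq T$.

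Next, $g(x)=\frac12(\tanh(x+a)+\tanh(x-a))$ is concave for $x\geq a$, so $xg'(x)-g(x)$ decreases there. This quantity is negative at $x=2a$, because
\[
g(2a)=\tanh a+\tfrac12(\tanh3a-\tanh a)>a\,s(a)+a\,s(3a)=2a\,g'(2a)\,.
\]
Hence $\Omega$ is strictly decreasing on $[2a,\infty)$. Since $v\geq2a$, we obtain
\[
s(a)\leq T=\Omega(v)\leq\Omega(2a)=\theta(a)\,.
\]
It follows that $a\geq a_*$ and $T\leq T_3$. Moreover $T=T_3$ forces $b_1=b_2=b_3=a_*$.

Conversely, $(a,a,a,0,\dots,0)$ is critical when $\theta(a)=T$. The eigenvalues of $H$ at this point are
\[
T-s(a)\,,\qquad T-\tfrac14s(a)-\tfrac34s(3a)\qquad\text{and, if $M>3$,}\qquad T-\tfrac34s(a)-\tfrac14s(3a)\,.
\]
They are positive if $T<T_3$. If $T=T_3$, the first two derivatives of $\Phi$ along $2\bv_1-\bv_2-\bv_3$ vanish and the third equals $12s'(a_*)\neq0$, so the point is not a local minimum.
\end{proof}

\section{Absence of mixtures for $T\geq T_3$}\label{sect:absence}

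Here we prove Theorem \ref{TH1}. The quantity $nd$ is the trace of the restriction of $H$ to the non-zero coordinates of $b$. We shall see that stability forces it to be large, while for $n\geq4$ the critical point equations force it to be small. All decimal numbers in this section are exact.

\begin{proposition}\label{prop:lower}
Let $b\neq0$ be stable. Then $nd>0.276$ if $T\in[0.459,0.6]$, and $nd>0.25$ if $T\in[0.6,2/3]$.
\end{proposition}

\begin{proof}
Let $F:=\tanh X$ and $q:=E[F^2]=1-T+d$. Stability gives $d\geq0$, hence $q\geq1-T$. It also gives $E[\zeta_\mu F]=Tb_\mu$, hence $E[XF]=T|b|^2$.

The trace of a positive semidefinite matrix dominates its largest eigenvalue. Testing $H$ on $b$ and using the pointwise bound \eqref{eq:pointwise}, we get
\begin{equation}\label{eq:trace}
nd\geq T-\frac{E[X^2s(X)]}{|b|^2}\geq\frac{11T-1}5-\frac{2q}{|b|^2}\,.
\end{equation}

To bound the last term we expand $F=\sum_{A\subseteq[n]}\widehat F(A)\prod_{\mu\in A}\zeta_\mu$. Only sets of odd size appear, and $\widehat F(\{\mu\})=Tb_\mu$. The discrete derivative of $F$ in the direction $\mu$ is $\delta_{b_\mu}(X_\mu)$. So by \eqref{eq:moments} and \eqref{eq:kappa}
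\begin{equation}\label{eq:poinc}
3q-2T^2|b|^2\leq\sum_A|A|\widehat F(A)^2=\sum_{\mu\leq n}E[\delta_{b_\mu}(X_\mu)^2]\leq\frac{nd}2+\frac23T|b|^2\,.
\end{equation}
Suppose $nd\leq\lambda$, where $\lambda$ is $0.276$ or $0.25$ according to the range of $T$. Since $q\geq1-T$, \eqref{eq:poinc} yields
\[
q\Big(3-\frac\lambda{2(1-T)}\Big)\leq\Big(2T^2+\frac23T\Big)|b|^2\,,
\]
and then \eqref{eq:trace} gives
\[
\lambda\geq L_\lambda(T):=\frac{11T-1}5-\frac{4T^2+\frac43T}{3-\frac\lambda{2(1-T)}}\,.
\]
The last fraction is a product of two non-negative, increasing, convex functions of $T\in[0,2/3]$. Thus $L_\lambda$ is concave, and it is enough to look at the endpoints:
\[
\begin{aligned}
L_{0.276}(0.459)&>0.2798\,,&\qquad L_{0.276}(0.6)&>0.2763\,,\\
L_{0.25}(0.6)&>0.2865\,,&L_{0.25}(2/3)&>0.2507\,.
\end{aligned}
\]
In both ranges $L_\lambda(T)>\lambda$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:upper}
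Let $b$ be a critical point with $n\geq4$. Then $nd\leq0.276$ if $T\in[0.459,0.6]$, and $nd\leq0.25$ if $T\geq0.6$.
\end{proposition}

\begin{proof}
We apply \eqref{eq:moments} to the \emph{smallest} non-zero coordinate. With $a:=b_n$, $Y:=X_n$ and $\delta:=\delta_a(Y)$, it reads
\begin{equation}\label{eq:small}
E[\delta]=Ta\,,\qquad d=2E[\delta^2]-T\kappa(a)\,.
\end{equation}
So we have to bound the second moment of $\delta$, knowing the first.

\emph{Step 1: chains.} By \cite{chains}, the cube $\{-1,1\}^{n-1}$ can be partitioned into symmetric chains. These are sequences of points, each obtained from the previous one by turning a $-1$ into a $+1$, in which the number of $+1$'s runs from some $k$ to $n-1-k$. Let $p\geq p'$ be the two largest of the numbers $2^{1-n}\binom{n-1}k$, counted with multiplicity. There are $p2^{n-1}$ chains, and $p'2^{n-1}$ of them have more than one point.

At each step along a chain, $Y$ increases by at least $2a$. Hence the intervals $(Y-a,Y+a)$ attached to the points of one chain are disjoint. Note that $\delta=\frac12\int_{Y-a}^{Y+a}s(x)\,dx$.

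\emph{Step 2: a bound for all $n$.} For a chain $\mathcal C$ let $\ell(\mathcal C)$ be the sum of $\delta$ over its points. The images of the corresponding intervals under $t=\tanh x$ are disjoint subsets of $(-1,1)$, of total length $2\ell(\mathcal C)$. The Cauchy--Schwarz inequality gives $\delta^2\leq\frac a2\int_{Y-a}^{Y+a}s(x)^2dx$, and $s(x)^2dx=(1-t^2)dt$. Therefore
\[
\sum_{\mathcal C}\delta^2\leq\frac a2\int_{-\ell(\mathcal C)}^{\ell(\mathcal C)}(1-t^2)\,dt=a\Big(\ell(\mathcal C)-\frac{\ell(\mathcal C)^3}3\Big)\,.
\]
The sum of $\ell(\mathcal C)$ over all chains is $2^{n-1}Ta$. By the Jensen inequality the sum of $\ell(\mathcal C)^3$ is at least $2^{n-1}\Gamma a^3$, where we may take either
\[
\Gamma=\frac{T^3}{p^2}\qquad\text{or}\qquad\Gamma=\frac{(T-p+p')^3}{(p')^2}\,.
\]
For the second choice we have discarded the chains with a single point, for which $\ell(\mathcal C)\leq a$. Thus $E[\delta^2]\leq Ta^2-\Gamma a^4/3$. As $p\leq3/8$ and $p-p'\leq1/8$, both choices satisfy $6\Gamma>\frac{16}5T$ for $T\geq0.459$. Now \eqref{eq:small} and \eqref{eq:kappa} give
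\begin{equation}\label{eq:closed}
d\leq\frac23Ta^2-\Big(\frac23\Gamma-\frac{16}{45}T\Big)a^4\leq\Big(\frac{6\Gamma}{T^2}-\frac{16}{5T}\Big)^{-1}\,.
\end{equation}
With either choice of $\Gamma$ the r.h.s.\ is decreasing in $T$.

We use the first choice. Along odd $n$ the quantity $np^2$ decreases, since passing from $n$ to $n+2$ multiplies it by $n(n+2)/(n+1)^2$. It equals $45/64$ for $n=5$ and is smaller than $0.6616$ for $n=13$. An even $n$ has the same $p$ as $n+1$, hence the same bound on $d$. So
\[
\begin{aligned}
nd&\leq\Big(\frac{3.6\cdot64}{45}-\frac{16}{15}\Big)^{-1}<0.25&&\text{if }T\geq0.6,\ n\geq4\,,\\
nd&\leq\Big(\frac{2.754}{0.6616}-\frac{16}{65\cdot0.459}\Big)^{-1}<0.276&&\text{if }T\geq0.459,\ n\geq12\,.
\end{aligned}
\]
For $T\geq0.459$ the same choice gives $d<1/29.8$ if $n=8$ (here $p=35/128$) and $d<1/38.4$ if $n=10$ (here $p=63/256$). For $n=11$ we have $p=63/256$ and $p'=105/512$, and the second choice gives $d<1/42.4$. In these three cases $nd<0.276$.

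\emph{Step 3: the remaining cases.} We are left with $n\in\{4,5,6,7,9\}$ and $T\in[0.459,0.6]$. Put $\tau:=\tanh a$, $r:=\tau^2$ and
\[
\delta_*:=\delta_a(2a)=\tau\frac{1-r}{1+3r}\,,\qquad\Delta:=\tanh2a-\tau=\tau\frac{1-r}{1+r}\,,\qquad\varphi(x):=2x(x-\delta_*)_+\,.
\]
The function $\varphi$ is convex and non-decreasing. We have $\varphi(\delta)=0$ when $|Y|\geq2a$, so $\varphi(\delta)$ is non-zero on at most two points of each chain.

We always have $\delta\leq\tau$. For two points with disjoint intervals, the two values of $\delta$ add up to at most $\frac12\int_{-2a}^{2a}s(x)\,dx=\tau+\Delta$. By convexity the two values of $\varphi(\delta)$ then add up to at most $\varphi(\tau)+\varphi(\Delta)$. Hence
\begin{equation}\label{eq:phi}
E[\varphi(\delta)]\leq p\,\varphi(\tau)+p'\varphi(\Delta)\,.
\end{equation}

For $n=5$ we claim that \eqref{eq:phi} holds with $p'$ replaced by $1/8$. By symmetry we may condition on $\zeta_1=1$. Four of the eight values of $(\zeta_2,\zeta_3,\zeta_4)$ have at least two entries equal to $+1$, and for these $Y\geq2a$. The values $(-1,-1,-1)$ and $(-1,-1,1)$ have disjoint intervals. Each of the other two contributes at most $\varphi(\tau)$, and the claim follows. From now on $p'=1/8$ if $n=5$.

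Since $2\delta^2\leq\varphi(\delta)+2\delta_*\delta$, \eqref{eq:small} gives $d\leq E[\varphi(\delta)]-T(\kappa(a)-2a\delta_*)$. We insert \eqref{eq:phi} and use $2\coth2a=(1+r)/\tau$, obtaining
\begin{equation}\label{eq:line}
(1+3r)\,d\leq8p\,r^2+4p'r^2\Big(\frac{1-r}{1+r}\Big)^2-TP(r)\,,
\end{equation}
where
\[
P(r):=\frac{\artanh\sqrt r}{\sqrt r}\,(1+2r+5r^2)-1-3r\,.
\]
By Lemma \ref{lem:table} the r.h.s.\ of \eqref{eq:line} is at most $0.276(1+3r)/n$ in each of the five cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH1}]
Let $T\in[T_3,1)$. At the origin $H=(T-1)I$ is negative definite. The critical points with $n=1$ are the pure states. There $T=\tanh(b_1)/b_1>s(b_1)$, so $H=(T-s(b_1))I$ is positive definite.

Let $b$ be a stable mixture. Proposition \ref{prop:high} gives $n\geq3$ and $T<2/3$. Since $T_3>0.459$ by Lemma \ref{lem:calc}, Propositions \ref{prop:lower} and \ref{prop:upper} exclude $n\geq4$. So $n=3$, and by Proposition \ref{prop:three} we have $T=T_3$ and $b$ is not a local minimum. The same proposition shows that the threshold is sharp.
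\end{proof}

\section{Growing number of patterns}\label{sect:growing}

In this section we prove Theorem \ref{TH2} and the first part of Theorem \ref{TH3}. We need information on approximately stable points which is uniform in $M$. Throughout, $T\in(0,1)$ is fixed.

For $\eta\in[0,1]$ we say that $b$ is \emph{$\eta$-stable} if $|\nabla\Phi(b)|\leq\eta$ and $(w,Hw)\geq-\eta|w|^2$ for all $w\in\R^M$. We say that it is \emph{weakly $\eta$-stable} if the second condition is required only for $w$ with at most two non-zero coordinates. In both cases $|b|\leq2/T$, because $|E[\zeta\tanh X]|\leq1$.

Let $\omega:=-s''$, so that $|\omega|\leq2$. By the error formula for the trapezoidal rule, for $\mu\leq n$
\begin{equation}\label{eq:grad}
\partial_\mu\Phi(b)=b_\mu(d-\gamma_\mu)\,,\qquad\gamma_\mu:=\frac{E[\delta_{b_\mu}(X_\mu)]}{b_\mu}-E[s(X)]=\frac{b_\mu^2}3E[\omega(X_\mu+b_\mu U)]\,,
\end{equation}
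where $U$ is independent of $\zeta$ and has density $\frac34(1-x^2)$ on $[-1,1]$. For $\mu>n$ we have $\partial_\mu\Phi(b)=0$. Similarly, with $S$ as in Section \ref{sect:two} and $U_1,U_2$ independent and uniform on $[-1,1]$,
\begin{equation}\label{eq:off}
H_{12}=b_1b_2\,E[\omega(S+b_1U_1+b_2U_2)]\,.
\end{equation}

We first consider points whose coordinates are all small.

\begin{lemma}\label{lem:deloc}
There are $\e_0,c_0>0$, depending only on $T$, such that every weakly $\eta$-stable point with $\eta\leq c_0/M$ satisfies $b_1>\e_0$.
\end{lemma}

\begin{proof}
Suppose $b_1\leq\e_0$. As $s(x)\geq1-x^2$, we have $-\eta\leq d\leq T-1+|b|^2$. So, for $\e_0$ and $c_0$ small, the vector $b':=b-b_1\bv_1$ satisfies $|b'|^2\geq(1-T)/2$.

Let $Z$ be a centred Gaussian of variance $|b|^2$. Integration by parts gives
\[
A:=E[\omega(Z)]=|b|^{-2}E[-Zs'(Z)]\geq c>0\,,
\]
since $-xs'(x)>0$ for $x\neq0$ and $|b|$ stays in a compact subset of $(0,\infty)$. By the Berry--Esseen theorem, the expectations of $\omega$ in \eqref{eq:grad} and \eqref{eq:off} differ from $A$ by at most $C\e_0$. For $\e_0$ small we thus have $\gamma_\mu\leq\frac25Ab_\mu^2$ for all $\mu\leq n$, and $H_{12}\geq\frac9{10}Ab_2^2$.

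Testing $\nabla\Phi$ on $b'$ and $H$ on $\bv_1-\bv_2$, we get
\[
d\leq\tfrac25Ab_2^2+\eta/|b'|\,,\qquad\tfrac9{10}Ab_2^2\leq d+\eta\,.
\]
Therefore $\eta\geq cb_2^2\geq c|b'|^2/M$, which is false for $c_0$ small.
\end{proof}

If one coordinate is large, then $b$ is close to a vector of bounded support.

\begin{lemma}\label{lem:loc}
For every $\e>0$ there are $d_0>0$ and $n_0<\infty$, depending only on $\e$ and $T$, such that every $\eta$-stable point with $\eta\leq d_0$ and $b_1\geq\e$ satisfies
\[
\sum_{\mu>n_0}b_\mu^2\leq(2\eta/d_0)^2\,.
\]
\end{lemma}

\begin{proof}
We claim that, if $d_0$ is small enough, $d\geq d_0$ at all such points. Otherwise there is a sequence of $\eta$-stable points, in varying dimensions, with $b_1\geq\e$, $\eta\to0$ and $d\to0$. The Cauchy--Schwarz inequality for the positive semidefinite matrix $H+\eta I$ gives
\[
\big(\bv_1,(H+\eta I)b\big)^2\leq(d+\eta)(T+\eta)|b|^2\longrightarrow0\,.
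\]
On the other hand
\[
(\bv_1,Hb)=db_1+\tfrac12E\big[X_1\big(s(X_1-b_1)-s(X_1+b_1)\big)\big]\,.
\]
The last integrand is continuous in $(X_1,b_1)$ and strictly positive unless $X_1=0$. The variables $X_1$ are tight and $b_1\in[\e,2/T]$, so $X_1\to0$ in probability. Hence $\gamma_1=\tanh(b_1)/b_1-s(b_1)+o(1)$ stays away from zero. But \eqref{eq:grad} gives $|d-\gamma_1|\leq\eta/\e$, a contradiction. This proves the claim.

Since $b_\mu^2\leq4/(T^2\mu)$, there is $n_0$ such that $\gamma_\mu\leq\frac23b_\mu^2\leq d_0/2$ for $n_0<\mu\leq n$. For these $\mu$ we have $\partial_\mu\Phi(b)\geq d_0b_\mu/2$ by \eqref{eq:grad}, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH3}, first part]
We may assume $T<1$. Apply Lemma \ref{lem:deloc}, and then Lemma \ref{lem:loc} with $\e=\e_0$, both with $\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH2}]
We argue in the variable $b$, which only rescales $\e$. We shall use that $\nabla\Phi$ and $H$ are Lipschitz functions of $b$, with constants independent of $M$. For $H$, in operator norm, this follows from $|s'|\leq1$ and $E[(w,\zeta)^4]\leq3|w|^4$.

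First we show that for every $\e>0$ there is $\eta>0$, independent of $M$, such that every $\eta$-stable point with $b_1\geq\e$ lies within distance $\e$ of a pure state. If not, take a sequence of counterexamples with $\eta\to0$. By Lemma \ref{lem:loc} their coordinates beyond $n_0$ tend to zero in norm. Along a subsequence the first $n_0$ coordinates converge to a non-zero stable point. By Theorem \ref{TH1} this is a pure state, a contradiction.

Now let $\alpha$ be small. By Lemma \ref{lem:unif}, w.h.p.\ all the critical points of $\Phi_N$ lie in the ball $|b|\leq3/T$, where the gradients and the Hessians of $\Phi_N$ and $\Phi$ differ by at most $\eta$. So every local minimum of $\Phi_N$ is $\eta$-stable. Hence either it lies within distance $\e$ of a pure state, or all its coordinates are smaller than $\e$ in modulus.

At a pure state $H=hI$, with $h>0$ depending only on $T$. If $\e$ and then $\eta$ are small enough, on the ball of radius $\e$ around it we have $\nabla^2\Phi_N\geq\frac h2I$, while $|\nabla\Phi_N|<h\e/4$ at the centre. So this ball contains exactly one local minimum of $\Phi_N$.

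Finally let $M^3\log N=o(N)$, and take $\e\leq\e_0$. By the last part of Lemma \ref{lem:unif}, w.h.p.\ every local minimum of $\Phi_N$ is weakly $\eta_N$-stable, with $\eta_N=C\sqrt{M\log N/N}=o(1/M)$. Lemma \ref{lem:deloc} then rules out the minima whose coordinates are all small.
\end{proof}

\section{Proliferation of mixtures for $T=0$}\label{sect:zero}

In this section we complete the proof of Theorem \ref{TH3}, by placing an energy barrier around a suitable multiple of each of many integer vectors. Let $M$ be large and $W:=\lfloor\sqrt M/(\log M)^2\rfloor$.

We call $w\in[W]^M$ \emph{admissible} if $\sum_\mu w_\mu$ is odd and every value in $[W]$ occurs at least $M/(2W)$ times among its coordinates. For a uniformly chosen $w$ the first condition has probability $\frac12+o(1)$, and by the Chernoff bound the second has probability $1-o(1)$. So there are at least $W^M/3$ admissible vectors. For each of them $V:=|w|^2$ lies between $cMW^2$ and $MW^2$. We put $\lambda:=\sqrt{2/(\pi V)}$.

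\begin{lemma}\label{lem:chow}
If $w$ is admissible, then $\chi:=E[\zeta\sign(w,\zeta)]$ satisfies $|\chi-\lambda w|\leq C/M$.
\end{lemma}

\begin{proof}
For odd integers $k$ one has $\sign k=\frac2\pi\int_0^{\pi/2}\frac{\sin kt}{\sin t}\,dt$. Since $(w,\zeta)$ is odd,
\[
\chi_\mu=\frac2\pi\int_0^{\pi/2}\frac{\sin(w_\mu t)}{\sin t}\prod_{\nu\neq\mu}\cos(w_\nu t)\,dt\,.
\]
For $t\in[1/W,\pi/2]$ we have $\sum_{l\leq W}\sin^2(lt)\geq cW$. Indeed, if $t\geq\pi/W$ the sum is at least $W/2-1/(2\sin t)\geq W/4$, and otherwise $\sin(lt)\geq2lt/\pi$ for $l\leq W/2$. As $|\cos x|\leq\exp(-\frac12\sin^2x)$ and $w$ is admissible, this range of $t$ contributes $O(w_\mu e^{-cM})$.

For $t\leq1/W$ we use $-Cx^4\leq\log\cos x+x^2/2\leq0$ on $[0,1]$. The integrand equals
\[
w_\mu\Big(e^{-Vt^2/2}+O\big((W^2t^2+MW^4t^4)e^{-Vt^2/4}\big)\Big)\,.
\]
Integrating, we find $\chi_\mu=\lambda w_\mu(1+O(1/M))$. Since $\lambda|w|<1$, the lemma follows.
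\end{proof}

\begin{proof}[Proof of Theorem \ref{TH3}, second part]
Let $w$ be admissible, let $\rho:=1/\log M$ and take $y\in\R^M$ with $|y|=\rho$. Since $|(w,\zeta)|\geq1$,
\[
|(w+y,\zeta)|\leq|(w,\zeta)|+(y,\zeta)\sign(w,\zeta)+2|(y,\zeta)|1_{\{|(y,\zeta)|>1\}}\,.
\]
By the Cauchy--Schwarz and Hoeffding inequalities, the last term has expectation at most $3\rho e^{-1/(4\rho^2)}$. With Lemma \ref{lem:chow} we obtain
\[
f_0(\lambda(w+y))-f_0(\lambda w)\geq\lambda\rho\Big(\frac{\lambda\rho}2-\frac CM-3e^{-(\log M)^2/4}\Big)\,.
\]
This is positive for large $M$, because $\lambda\rho\geq c(\log M)/M$. So $f_0$ has a local minimum in the open ball of centre $\lambda w$ and radius $\lambda\rho$, and all its coordinates are positive.

At least $W^M/(3MW^2)$ admissible vectors share the same value of $V$, and their balls are disjoint. This number is $\exp((\frac12-o(1))M\log M)$.
\end{proof}

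\appendix

\section{Uniform estimates}

The following lemma is a standard covering argument, which we include for completeness.

\begin{lemma}\label{lem:unif}
Let $T\in(0,1)$ and $\eta>0$. There is $\alpha>0$ such that, if $M\leq\alpha N$, w.h.p.\ all the critical points of $\Phi_N$ lie in $B:=\{|b|\leq3/T\}$, and for all $b\in B$ and $|w|\leq1$
\[
|\nabla\Phi_N(b)-\nabla\Phi(b)|\leq\eta\,,\qquad\big|\big(w,(\nabla^2\Phi_N(b)-\nabla^2\Phi(b))w\big)\big|\leq\eta\,.
\]
If $M\log N=o(N)$ and $w$ is restricted to have at most two non-zero coordinates, the same holds with $\eta$ replaced by $C\sqrt{M\log N/N}$.
\end{lemma}

\begin{proof}
Let $\Sigma:=N^{-1}\sum_i\xi_i\xi_i^{\top}$. For $M\leq\alpha N$ and $\alpha\leq1$ we have $\|\Sigma-I\|\leq C\sqrt\alpha$ w.h.p., see \cite[Theorem 4.6.1]{versh}. We work on this event, with $\alpha$ so small that $\|\Sigma\|\leq4$. A critical point satisfies $Tb=N^{-1}\sum_i\xi_i\tanh(b,\xi_i)$, so $T|b|\leq2$.

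Let $G$ be a locally Lipschitz function on $\R^2$ with $|G|,|\partial_xG|\leq K(1+|y|)$ and $|\partial_yG|\leq K$. By the Cauchy--Schwarz inequality,
\[
D(b,w):=\frac1N\sum_{i\in[N]}G\big((b,\xi_i),(w,\xi_i)\big)-E\big[G\big((b,\zeta),(w,\zeta)\big)\big]
\]
is $CK$-Lipschitz on $B\times\{|w|\leq1\}$. For fixed $(b,w)$ the summands are independent, with sub-Gaussian norm at most $CK$. A union bound over a net of mesh $t\in(0,1)$ gives $\sup|D|\leq CKt$, outside an event of probability at most $2(C/t)^{2M}e^{-cNt^2}$. This probability tends to zero if $t$ is fixed and $\alpha$ is small, and also if $t$ is a large multiple of $\sqrt{M\log N/N}$.

The choice $G=y\tanh x$ gives the estimates for the gradient. For the Hessian we take $G=\min(y^2,L^2)s(x)$. If $w$ has at most two non-zero coordinates, the truncation with $L=2$ has no effect.

For general $w$ the truncation error is at most $y^2-\min(y^2,L^2)$, whose expectation is at most $3/L^2$. Its empirical mean exceeds its expectation by at most $\|\Sigma-I\|+|D(0,w)|$. It remains to choose $L$ large, then $t$ small, then $\alpha$ small.
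\end{proof}

\section{Elementary inequalities}

\begin{lemma}\label{lem:calc}
The equation $\sinh4a=4a(2\cosh2a-1)$ has a unique positive solution $a_*$. With $\theta$ as in \eqref{eq:theta}, $\theta(a)-s(a)$ has the sign of $a-a_*$ for $a>0$, and $T_3>0.459$. Moreover, for all $x\in\R$
\begin{equation}\label{eq:pointwise}
x^2s(x)\leq2\tanh^2x-\tfrac65x\tanh x+\tfrac15x^2\,.
\end{equation}
\end{lemma}

\begin{proof}
We have $\theta(a)/s(a)=\sinh4a/\big(4a(2\cosh2a-1)\big)$ and
\[
\sinh4a-4a(2\cosh2a-1)=\sum_{k\geq1}\big(2^{2k+1}-4(2k+1)\big)\frac{(2a)^{2k+1}}{(2k+1)!}\,.
\]
The first coefficient is negative and all the others are positive, so the series changes sign exactly once on $(0,\infty)$. At $a=0.94$ we have $\sinh4a>21.46>4a(2\cosh2a-1)$. Hence $T_3>s(0.94)>0.459$.

Next, multiply the difference between the two sides of \eqref{eq:pointwise} by $\cosh^2x$ and put $y=2x$. We get
\[
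\cosh y-1-\frac{3y}{10}\sinh y+\frac{y^2}{40}(\cosh y+1)-\frac{y^2}4=\sum_{k\geq2}\frac{(2k-5)(k-4)}{20}\frac{y^{2k}}{(2k)!}\,.
\]
Only the term $k=3$ is negative. The terms $k=2,3,5$ add up to a positive multiple of $y^4(60480-1008y^2+y^6)$. This is non-negative, as one sees by considering $y^2\leq60$ and $y^2>60$ separately.
\end{proof}

\begin{lemma}\label{lem:table}
Let $T\in[0.459,0.6]$ and $r\in(0,1)$, and let $(n,p,p')$ be as in one of the rows of the table below. Then the r.h.s.\ of \eqref{eq:line} is at most $0.276(1+3r)/n$.
\end{lemma}

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|cc|cc|cc}
$n$&$p$&$p'$&$A$&$B$&$A^2/(4B)\leq$&$0.276/n\geq$\\\hline
$4$&$3/8$&$3/8$&$0.396$&$0.581$&$0.0675$&$0.0690$\\
$5$&$3/8$&$1/8$&$0.347$&$0.581$&$0.0519$&$0.0552$\\
$6$&$5/16$&$5/16$&$0.332$&$0.674$&$0.0409$&$0.0460$\\
$7$&$5/16$&$15/64$&$0.324$&$0.674$&$0.0390$&$0.0394$\\
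$9$&$35/128$&$7/32$&$0.344$&$0.986$&$0.0301$&$0.0306$
\end{tabular}
\end{center}

\begin{proof}
From $\artanh\sqrt r/\sqrt r=\sum_{k\geq0}r^k/(2k+1)$ we get
\[
P(r)\geq P_0(r):=-\tfrac23r+\tfrac{88}{15}r^2+\tfrac{232}{105}r^3+\tfrac{88}{63}r^4\,.
\]
The polynomial $P_0$ is positive for $r\geq1/6$. Also $\frac23r-\frac{88}{15}r^2\leq3(\frac16-r)^2$, since the difference of the two sides has negative discriminant. As $0\leq T-0.459\leq0.141$, it follows that
\[
-TP(r)\leq-0.459\,P_0(r)+0.423\,(\tfrac16-r)_+^2\,.
\]
For $r,r_0\geq0$ one has $r^3\geq2r_0r^2-r_0^2r$ and $r^4\geq3r_0^2r^2-2r_0^3r$. The choices $r_0=1/3$ and $r_0=1/5$ give respectively
\[
0.459\,P_0(r)\geq3.581r^2-0.467r\,,\qquad0.459\,P_0(r)\geq3.174r^2-0.357r\,.
\]
We use the first bound for $n=4,5$ and the second for $n=6,7,9$. Finally $4r\big(\frac{1-r}{1+r}\big)^2\leq0.361$ on $(0,1)$, the maximum being attained at $r=\sqrt5-2$.

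Altogether, with $A$ and $B$ as in the table, the r.h.s.\ of \eqref{eq:line} is at most
\[
\frac{0.276}n\,3r+Ar-Br^2+0.423\,(\tfrac16-r)_+^2\,.
\]
In every row $B>0.423$ and $A/(2B)>1/6$. Completing the square, the last three terms therefore add up to at most $A^2/(4B)$, which is smaller than $0.276/n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ali} A. Ali, J. Boursier, H.-B. Chen, F.-H. Ho, V. Issa and J.-C. Mourrat, \emph{Free energy of the Hopfield model}, arXiv:2611.03306 (2026).

\bibitem{AGS} D. J. Amit, H. Gutfreund and H. Sompolinsky, \emph{Spin-glass models of neural networks}, Phys. Rev. A \textbf{32} (1985), 1007--1018.

\bibitem{AGS2} D. J. Amit, H. Gutfreund and H. Sompolinsky, \emph{Storing infinite numbers of patterns in a spin-glass model of neural networks}, Phys. Rev. Lett. \textbf{55} (1985), 1530--1533.

\bibitem{BG} A. Bovier and V. Gayrard, \emph{The retrieval phase of the Hopfield model: a rigorous analysis of the overlap distribution}, Probab. Theory Related Fields \textbf{107} (1997), 61--98.

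\bibitem{BGP} A. Bovier, V. Gayrard and P. Picco, \emph{Gibbs states of the Hopfield model in the regime of perfect memory}, Probab. Theory Related Fields \textbf{100} (1994), 329--363.

\bibitem{BR} J. Bruck and V. P. Roychowdhury, \emph{On the number of spurious memories in the Hopfield model}, IEEE Trans. Inform. Theory \textbf{36} (1990), 393--397.

\bibitem{chains} N. G. de Bruijn, C. van Ebbenhorst Tengbergen and D. Kruyswijk, \emph{On the set of divisors of a number}, Nieuw Arch. Wiskunde (2) \textbf{23} (1951), 191--193.

\bibitem{erdos} P. Erd\H os, \emph{On a lemma of Littlewood and Offord}, Bull. Amer. Math. Soc. \textbf{51} (1945), 898--902.

\bibitem{gayrard} V. Gayrard, \emph{Mixed memories in Hopfield networks}, arXiv:2504.04879 (2025).

\bibitem{HKP} J. Hertz, A. Krogh and R. G. Palmer, \emph{Introduction to the theory of neural computation}, Addison-Wesley, 1991.

\bibitem{hop} J. J. Hopfield, \emph{Neural networks and physical systems with emergent collective computational abilities}, Proc. Natl. Acad. Sci. USA \textbf{79} (1982), 2554--2558.

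\bibitem{unlearn} J. J. Hopfield, D. I. Feinstein and R. G. Palmer, \emph{`Unlearning' has a stabilizing effect in collective memories}, Nature \textbf{304} (1983), 158--159.

\bibitem{KP} H. Koch and J. Piasko, \emph{Some rigorous results on the Hopfield neural network model}, J. Stat. Phys. \textbf{55} (1989), 903--928.

\bibitem{KoPa} J. Koml\'os and R. Paturi, \emph{Convergence results in an associative memory model}, Neural Networks \textbf{1} (1988), 239--250.

\bibitem{LO} R. Lata\l a and K. Oleszkiewicz, \emph{On the best constant in the Khinchin--Kahane inequality}, Studia Math. \textbf{109} (1994), 101--104.

\bibitem{MBM} S. Mei, Y. Bai and A. Montanari, \emph{The landscape of empirical risk for nonconvex losses}, Ann. Statist. \textbf{46} (2018), 2747--2774.

\bibitem{newman} C. M. Newman, \emph{Memory capacity in neural network models: rigorous lower bounds}, Neural Networks \textbf{1} (1988), 223--238.

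\bibitem{sherr} D. Sherrington, \emph{Spin glasses}, arXiv:cond-mat/9806289 (1998).

\bibitem{tala} M. Talagrand, \emph{Rigorous results for the Hopfield model with many patterns}, Probab. Theory Related Fields \textbf{110} (1998), 177--276.

\bibitem{versh} R. Vershynin, \emph{High-dimensional probability}, Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
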